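\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Hr}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Amenability of recurrent extensions by averaging over finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Juschenko,
Nekrashevych, and de la Salle that derives amenability of a group of
homeomorphisms from conditions on its germs and recurrence of its orbits.
To each finite set of points we attach a mean on the group itself, and we
average these means over a random finite set. No configurations of germs,
lamplighter groups, or F\o lner sets are needed.
\end{abstract}
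\maketitle

\section{Introduction}

Groups that are amenable without being elementary amenable in the sense of
M.~Day~\cite{Day} were found by several different methods: growth estimates
for the Grigorchuk group~\cite{Gri}, random walks for the basilica
group~\cite{BV}, and means on finite sets of integers for the topological
full groups of minimal Cantor systems~\cite{JM}. K.~Juschenko,
V.~Nekrashevych, and M.~de~la~Salle~\cite{JNS} showed that one criterion
accounts for all of these examples.

In this note we prove their criterion by writing down almost invariant
means on the group. For a group $G$ of homeomorphisms of a space $\X$, the
\emph{full group} $[[G]]$ consists of the homeomorphisms that agree near
each point with some element of $G$. The \emph{group of germs} $\Gr_x$ is
the stabilizer of $x$ in $G$, taken modulo the elements that are the
identity near $x$.

\begin{theorem}[{\cite[Theorem~1.1]{JNS}}]\label{th:intro}
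Let $\X$ be a compact space, and let $G$ and $H$ be groups of
homeomorphisms of $\X$, with $G$ finitely generated. Write $\Sigma(g)$ for
the set of points near which $g$ agrees with no element of $H$. Assume that
\begin{enumerate}
\item $[[H]]$ is amenable;
\item $\Sigma(g)$ is finite for all $g\in G$;
\item all orbits of $G$ have recurrent Schreier graphs;
\item $\Gr_x$ is amenable for all $x\in\X$.
\end{enumerate}
Then both $G$ and $[[G]]$ are amenable.
\end{theorem}

We prove it together with its more general groupoid form
\cite[Theorem~3.1]{JNS}, see Theorem~\ref{th:main}. The proof rests on the
following observation, in which recurrence plays no role (see
Proposition~\ref{pr:means}).

\begin{proposition}\label{pr:intro}
Under conditions \textup{(1)} and \textup{(4)}, one can assign a mean $m_A$
on $G$ to every finite set $A\subset\X$ so that $gm_A=m_{gA}$ whenever
$\Sigma(g)\subset A$.
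\end{proposition}

The reason is that the elements $g$ with $gA=A$ and $\Sigma(g)\subset A$
form an amenable group. Recurrence provides a random finite set $A$ that
has an almost invariant law and contains $\Sigma(s)$ for every generator
$s$. The expectation of $m_A$ is then an almost invariant mean on $G$.

The original proof has three steps. The first produces an invariant mean on
finite sets, by way of the Fourier transform and a lamplighter action
\cite[Lemma~3.1]{JM}. The second constructs an action of $G$ on finitely
supported configurations of cosets of germs, and builds F\o lner sets for
it. The third shows that the stabilizers of configurations are amenable.
Since such a stabilizer need not preserve the support of the configuration,
this step uses recurrence again, now for subgroups of $G$. The conclusion
of the first step was named \emph{extensive amenability} in~\cite{JMMS},
where it received a probabilistic proof, and where actions on
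configurations were treated functorially. L.~Bartholdi
\cite[Theorem~9.19]{Bar} proves the theorem in that language, again through
an auxiliary action and its stabilizers; see also the book~\cite{Jus}. Here
Proposition~\ref{pr:intro} replaces both the second and the third step, and
the first is reduced to two short estimates.

Several of the ingredients are borrowed. Lemma~\ref{lem:cutoff} is one
direction of the classical capacity criterion for recurrence
\cite[Theorem~2.12]{Woe}. Lemma~\ref{lem:product} comes from S.~Kakutani's
product formula~\cite{Kak}; it is the computation with cosines of
\cite[Theorem~2.8]{JNS}, performed directly on finite sets. Choosing means
equivariantly is the usual way to treat amenable actions with amenable
stabilizers \cite[Lemma~3.2]{JM}, and means on configuration spaces indexed
by finite sets are averaged in \cite[Section~3]{JMMS}. Closest to our
argument is \cite[Section~4]{OAI}, where random polygonal partitions are
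turned into almost invariant measures on a group of polygon exchanges by
matching them with reference partitions. The point of this note is that
making the equivariant choice only over the pairs $(g,A)$ with
$\Sigma(g)\subset A$ removes the configuration space from the proof of
Theorem~\ref{th:intro}.

Section~\ref{s:sets} constructs the random set, and Section~\ref{s:homeo}
constructs the means and proves the theorem. We assume only the textbook
facts recalled in Section~\ref{s:sets}.

\section{Means and recurrent actions}\label{s:sets}

\subsection{Means}
A \emph{mean} on a discrete group $\Gamma$ is a positive linear functional
$m$ on $\ell^\infty(\Gamma)$ with $m(1)=1$. Means have norm one and form a
weak-$*$ compact convex set, on which $\Gamma$ acts by
$(gm)(\phi)=m(x\mapsto\phi(gx))$. The group is \emph{amenable} if it fixes
a mean. Finite groups are amenable, and amenability passes to subgroups and
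extensions. An amenable subgroup $K\le\Gamma$ fixes a mean on $\Gamma$:
restrict functions to $K$ and apply an invariant mean of $K$.

\subsection{Recurrent actions}
Let $G$ be a group with a finite symmetric generating set $S$, acting on a
set $V$. The simple random walk on the Schreier graph moves from $v$ to
$sv$, where $s\in S$ is chosen uniformly. An orbit is \emph{recurrent} if
the walk started at one (equivalently, any) of its points returns to that
point almost surely.

\begin{lemma}\label{lem:cutoff}
Suppose that all orbits in $V$ are recurrent, and let $E\subset V$ be
finite. There are finitely supported functions $a_n\colon V\to[0,1]$, equal
to $1$ on $E$, such that $\|a_n\circ g-a_n\|_2\to0$ for every $g\in G$.
\end{lemma}

\begin{proof}
Let $a_n(v)$ be the probability that the walk started at $v$ visits $E$ at
one of the times $0,\dots,n$. This function equals $1$ on $E$ and vanishes
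outside the $n$-neighborhood of $E$. Put
$Pa=|S|^{-1}\sum_{s\in S}a\circ s$. Then $Pa_n(v)$ is the probability of
visiting $E$ at one of the times $1,\dots,n+1$. Hence $Pa_n(v)\ge a_n(v)$
for $v\notin E$, while $Pa_n(v)\to1$ for $v\in E$ by recurrence. Therefore
\[
\frac1{2|S|}\sum_{s\in S}\|a_n\circ s-a_n\|_2^2
=\langle a_n,\,a_n-Pa_n\rangle
\le\sum_{v\in E}\bigl(1-Pa_n(v)\bigr)\longrightarrow0.
\]
This proves the claim for generators. It follows for all elements, since
$\|a\circ gh-a\|_2\le\|a\circ g-a\|_2+\|a\circ h-a\|_2$.
\end{proof}

\subsection{A random finite set}
For a finitely supported function $a\colon V\to[0,1]$, let $\nu_a$ be the
law of the random set that contains each $v\in V$ independently with
probability $\sin^2(\pi a(v)/2)$. This set lies in the support of $a$ and
contains every point where $a=1$. For a permutation $g$ of $V$ we have
$\nu_a(gA)=\nu_{a\circ g}(A)$.

\begin{lemma}\label{lem:product}
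For finitely supported $a,b\colon V\to[0,1]$ we have
$\|\nu_a-\nu_b\|_1\le\pi\|a-b\|_2$.
\end{lemma}

\begin{proof}
Put $\alpha=\pi a/2$ and $\beta=\pi b/2$. By independence,
\begin{align*}
\langle\sqrt{\nu_a},\sqrt{\nu_b}\rangle
&=\prod_v\bigl(\sin\alpha(v)\sin\beta(v)+\cos\alpha(v)\cos\beta(v)\bigr)\\
&=\prod_v\cos\bigl(\alpha(v)-\beta(v)\bigr)
\ \ge\ 1-\tfrac12\|\alpha-\beta\|_2^2,
\end{align*}
because $\prod c_v\ge1-\sum(1-c_v)$ for $c_v\in[0,1]$, and
$1-\cos t\le t^2/2$. Thus the unit vectors $\sqrt{\nu_a}$ and
$\sqrt{\nu_b}$ are at distance at most $\|\alpha-\beta\|_2$. By the
Cauchy--Schwarz inequality,
\[
\|\nu_a-\nu_b\|_1
\le\|\sqrt{\nu_a}+\sqrt{\nu_b}\|_2\,\|\sqrt{\nu_a}-\sqrt{\nu_b}\|_2
\le2\|\alpha-\beta\|_2=\pi\|a-b\|_2.\qedhere
\]
\end{proof}

\section{Invariant means on groups of homeomorphisms}\label{s:homeo}

\subsection{Germs and singular points}
Let $\X$ be a topological space. The \emph{germ} $(g,x)$ of a homeomorphism
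$g$ at a point $x$ is its class under the relation of agreeing near $x$. A
\emph{groupoid of germs} is a set $\Hr$ of germs that contains the germs of
the identity and is closed under the operations
\[
(g,hx)(h,x)=(gh,x),\qquad (g,x)^{-1}=(g^{-1},gx).
\]
Given $\Hr$, put $\Sigma(g)=\{x\in\X:(g,x)\notin\Hr\}$ for every
homeomorphism $g$ of $\X$. The definition gives
\begin{equation}\label{eq:sigma}
\Sigma(1)=\varnothing,\qquad
\Sigma(gh)\subset\Sigma(h)\cup h^{-1}\Sigma(g),\qquad
\Sigma(g^{-1})=g\Sigma(g).
\end{equation}
The \emph{full group} $[[\Hr]]$ consists of the homeomorphisms $g$ with
$\Sigma(g)=\varnothing$. A point is \emph{singular} for a group $G$ if it
lies in $\Sigma(g)$ for some $g\in G$.

\subsection{The amenability criterion}
Theorem~\ref{th:intro} follows from the next statement by taking for $\Hr$
the set of all germs of elements of $H$, so that $[[\Hr]]=[[H]]$.

\begin{theorem}\label{th:main}
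Let $\X$ be a topological space, $\Hr$ a groupoid of germs on $\X$, and $G$
a finitely generated group of homeomorphisms of $\X$. Assume that
\begin{enumerate}
\item $[[\Hr]]$ is amenable;
\item $\Sigma(g)$ is finite for all $g$ in a generating set of $G$;
\item the $G$-orbit of each singular point is recurrent;
\item the group of germs $\Gr_x$ of $G$ is amenable for all $x\in\X$.
\end{enumerate}
Then $G$ is amenable. If $\X$ is compact, then so is $[[G]]$.
\end{theorem}

We treat the two conclusions at once. Let $\Gamma$ denote either $G$ or,
when $\X$ is compact, $[[G]]$.

\begin{proposition}\label{pr:means}
Under conditions \textup{(1)} and \textup{(4)} there are means $m_A$ on
$\Gamma$, indexed by the finite sets $A\subset\X$, such that
\begin{equation}\label{eq:equiv}
gm_A=m_{gA}\qquad\text{whenever $g\in\Gamma$ and $\Sigma(g)\subset A$.}
\end{equation}
\end{proposition}

\begin{proof}
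For $g\in\Gamma$, write $g\colon A\to B$ if $\Sigma(g)\subset A$ and
$gA=B$. By~\eqref{eq:sigma} we have $1\colon A\to A$, and if
$h\colon A\to B$ and $g\colon B\to C$, then $gh\colon A\to C$ and
$h^{-1}\colon B\to A$. So being joined by an arrow is an equivalence
relation on finite sets, and the arrows $A\to A$ form a subgroup $K_A$ of
$\Gamma$.

The group $K_A$ is amenable. Indeed, its elements that fix $A$ pointwise
form a normal subgroup of finite index. Taking germs at the points of $A$
defines a homomorphism from this subgroup to the amenable group
$\prod_{x\in A}\Gr_x$. An element of the kernel has trivial germs on $A$
and germs in $\Hr$ outside $A$, so the kernel lies in the amenable group
$[[\Hr]]$.

In each equivalence class choose a set $R$ and a $K_R$-invariant mean
$\mu_R$ on $\Gamma$. For each $A$ in the class choose $t_A\colon R\to A$
and put $m_A=t_A\mu_R$. If $g\colon A\to B$, then $t_B^{-1}gt_A\in K_R$,
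and so $gm_A=gt_A\mu_R=t_B\mu_R=m_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $V$ be the union of the $G$-orbits of the singular points. By
condition~(2) and formulas~\eqref{eq:sigma}, $\Sigma(g)$ is a finite subset
of $V$ for every $g\in G$.

For each $h\in\Gamma$ there is a finite set $F_h\subset G$ such that every
germ of $h$ is a germ of an element of $F_h$: take $F_h=\{h\}$ if
$\Gamma=G$, and use compactness of $\X$ otherwise. It follows that $\Gamma$
preserves $V$, that $\Sigma(h)\subset\bigcup_{g\in F_h}\Sigma(g)$ is a
finite subset of $V$, and that
\begin{equation}\label{eq:pieces}
\|a\circ h-a\|_2^2\le\sum_{g\in F_h}\|a\circ g-a\|_2^2
\qquad\text{for all }a\in\ell^2(V).
\end{equation}

Fix a finite set $T\subset\Gamma$ and $\epsilon>0$. By
Lemma~\ref{lem:cutoff} and inequality~\eqref{eq:pieces}, there is a
finitely supported function $a\colon V\to[0,1]$ that equals $1$ on
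$\bigcup_{h\in T}\Sigma(h)$ and satisfies
$\|a\circ h-a\|_2\le\epsilon/\pi$ for all $h\in T$. Define a mean on
$\Gamma$ as the finite convex combination
\[
m=\sum_A\nu_a(A)\,m_A .
\]
Let $h\in T$. Every set $A$ with $\nu_a(A)>0$ contains $\Sigma(h)$, so
$hm=\sum_A\nu_a(A)\,m_{hA}$ by Proposition~\ref{pr:means}. On the other
hand, reindexing gives $m=\sum_A\nu_a(hA)\,m_{hA}$. By
Lemma~\ref{lem:product},
\[
\|hm-m\|\le\sum_A|\nu_a(A)-\nu_a(hA)|
=\|\nu_a-\nu_{a\circ h}\|_1\le\pi\|a-a\circ h\|_2\le\epsilon .
\]
Any weak-$*$ cluster point of these means, as $T$ increases to $\Gamma$ and
$\epsilon\to0$, is $\Gamma$-invariant. Hence $\Gamma$ is amenable.
\end{proof}

\begin{remark}
The proof uses slightly less than was assumed. Condition~(1) enters only
through amenability of $\Gamma\cap[[\Hr]]$. Condition~(4) is needed only at
singular points, since only subsets of $V$ occur in the average, and the
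groups of germs along an orbit are isomorphic.
\end{remark}

\begin{remark}
Proposition~\ref{pr:means} also gives the variant stated in
\cite[Section~6]{JMMS}, where $G$ need not be finitely generated and
recurrence is replaced by extensive amenability. That hypothesis provides a
$G$-invariant mean $M$ on the finite subsets of $\X$ that gives full weight
to the sets containing any given finite set. By formula~\eqref{eq:equiv},
$\phi\mapsto\int m_A(\phi)\,dM(A)$ is then an invariant mean on $G$.
\end{remark}

\end{document}
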